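\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Inc}{Inc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{\Large\textbf{A DIRECT PROOF OF THE\\ COMMON IDENTITY THEOREM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Zhu proved that the equilibria under the \emph{common identity} intervention are exactly those in which two groups share one unconstrained equilibrium. I prove this theorem in one paragraph, from the definitions. The proof does not characterize unconstrained equilibria, and it never compares beliefs about unequally qualified groups. The same argument gives Zhu's extensions to separable features, sample bias, and feature bias, the last without Brenier's theorem.
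\end{abstract}

\section{Introduction}

An employer who expects little of a group screens its members more strictly. Strict screening can lower the return to becoming qualified, and so confirm the expectation. Two groups with identical opportunities can therefore settle into different equilibria with the same decision maker (DM).

When the DM's beliefs come from an algorithm, a regulator can write rules that refer to them. \textbf{Common identity} is one such rule. It averages the DM's beliefs about the two groups into a summary score and requires one score cutoff for everybody. The main result of \citet[Theorem 1]{zhu} is that this rule removes the discriminatory equilibria, keeps the others, and creates no new ones.

Zhu's proof has three parts. The first computes the best responses of the DM and of a group, and describes unconstrained equilibria as the intersections of two curves (Lemma 1 there). The second shows that beliefs about any two groups, and all their weighted averages, are comonotonic with the likelihood ratio. This determines what common identity allows at every pair of qualification rates (Lemma 2 there), and it is presented as that paper's key insight. The third combines the two lemmas, once for each direction of the theorem.

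I show that both lemmas can be dropped. Each side of the equivalence already says that the groups face the same policy, so the groups can be taken to be identical from the start. The summary score is then simply the DM's belief, and a DM loses nothing by having to use a cutoff of their own belief. Both directions follow together. Zhu's proof is itself elementary, so the saving is in what has to be known: nothing about the score is needed when the groups differ. Section \ref{remarks} gives a model in which comonotonicity is false and the argument still works.

The model descends from \citet{arrow} and \citet{coate}. Zhu attributes the intervention to \citet{pope}, \citet{ghili}, and \citet{yang}. That a common policy gives equal incentives was noted by \citet{coate} for color-blind assignment. \citet{komiyama} use the same reasoning to exclude unequal qualification rates under equalized odds, and \citet{jung} use it for a DM who can commit.

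The closest argument is the third part of Zhu's own proof. The economic logic, that equal incentives produce equal groups and equal groups make the constraint slack, is Zhu's. My contribution is to show that this logic can be checked directly on the definition of the intervention. The convexity argument that replaces Brenier's theorem is classical \citep{knott, ruschendorf}.

\section{Model}

The setting is Zhu's, in lighter notation. All functions are measurable.

Groups $A$ and $B$ have population shares $\lambda_A,\lambda_B>0$, which sum to one. Each individual either stays unqualified ($u$) or pays a cost to become qualified ($q$). In both groups, costs have the continuous and strictly increasing distribution function $H:\R\to(0,1)$. An individual of quality $y$ generates features $x\in X:=[0,1]^N$ with full-support density $p_y$. The \emph{likelihood} $p_q(x)/p_u(x)\in[0,\infty]$ is defined at every $x$; that is, $p_q+p_u>0$.

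A \emph{policy} $d:X\to\{0,1\}$ says whom to accept. Acceptance is worth 1 to the individual, so the gain from becoming qualified is
\[
\Inc(d):=\int d\,(p_q-p_u)\,dx.
\]
A group has \emph{quality profile} $c\in\R$ if its qualified members are those with cost at most $c$. Its feature density, and the DM's rational belief that a member is qualified, are then
\[
\mu_c:=H(c)p_q+(1-H(c))p_u,\qquad f_c:=\frac{H(c)p_q}{\mu_c}.
\]

The DM gains $v_q>0$ by accepting a qualified individual and loses $v_u>0$ by accepting an unqualified one. Rejection pays both parties zero. Put $\theta:=v_u/(v_q+v_u)$. Given a feature density $\mu$ and a belief $f$, the DM's utility from $d$ is
\begin{equation}\label{V}
V(d,\mu,f):=\int d\,\mu\,[fv_q-(1-f)v_u]\,dx=(v_q+v_u)\int d\,\mu\,(f-\theta)\,dx.
\end{equation}

\begin{definition}
A pair $(c,d)$ is an unconstrained equilibrium if $c=\Inc(d)$ and $d$ maximizes $V(\cdot,\mu_c,f_c)$ over all policies.
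\end{definition}

\begin{definition}
A cutoff of a function $h:X\to[0,1]$ is a policy $\one\{h\geq s\}$ with $s\in[0,1]$. A likelihood cutoff is a policy $\one\{p_q/p_u\geq l\}$ with $l\in[0,\infty]$.
\end{definition}

\section{Interventions}

An \emph{intervention} specifies which policy pairs $(d_A,d_B)$ are allowed, as a function of the groups' feature densities $(\mu_A,\mu_B)$ and the DM's beliefs $(f_A,f_B)$.

\begin{definition}
A profile $\{(c_A,d_A),(c_B,d_B)\}$ is a constrained equilibrium if $c_g=\Inc(d_g)$ for each group $g$, and $(d_A,d_B)$ maximizes
\[
\lambda_AV(d_A,\mu_{c_A},f_{c_A})+\lambda_BV(d_B,\mu_{c_B},f_{c_B})
\]
within the set of pairs allowed at $(\mu_{c_A},\mu_{c_B},f_{c_A},f_{c_B})$.
\end{definition}

\subsection{Common Identity}\label{main}

\begin{definition}
Fix weights $\alpha_A,\alpha_B\geq0$ that sum to one. Common identity allows the pairs $(d,d)$ in which $d$ is a cutoff of the summary score $\alpha_Af_A+\alpha_Bf_B$.
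\end{definition}

Let us compare two statements about a profile $\{(c_A,d_A),(c_B,d_B)\}$:
\begin{itemize}
\item[(a)] It is a constrained equilibrium under common identity.
\item[(b)] Its two components are the same unconstrained equilibrium, and their policy is a likelihood cutoff.
\end{itemize}

\begin{proof}[Proof that (a) and (b) are equivalent]
Either statement gives $d_A=d_B=:d$, and hence $c_A=c_B=\Inc(d)=:c$. So we may assume these equalities. The summary score is then $f_c$, and the DM's total utility from a common policy is $V(\cdot,\mu_c,f_c)$. Thus (a) says that $d$ is a best cutoff of $f_c$. The cutoff $\one\{f_c\geq\theta\}$ maximizes the integrand in \eqref{V} at every $x$, so a cutoff is best among cutoffs if and only if it is best among all policies. Therefore (a) says that $(c,d)$ is an unconstrained equilibrium and $d$ is a cutoff of $f_c$. This is (b): the odds $f_c/(1-f_c)$ are a positive constant times $p_q/p_u$, so the cutoffs of $f_c$ are the likelihood cutoffs.
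\end{proof}

This establishes Zhu's theorem.

\begin{theorem}[Zhu]\label{thm}
For any weights $(\alpha_A,\alpha_B)$, the constrained equilibria under common identity are exactly the profiles $\{(c,d),(c,d)\}$ in which $(c,d)$ is an unconstrained equilibrium and $d$ is a likelihood cutoff.
\end{theorem}

\begin{remark}
\normalfont The policies in Theorem \ref{thm} agree at every point, and best responses need not be unique. Zhu also assumes that the likelihood has range $[0,\infty]$ and that its level sets are null. Neither assumption was used. Under the second, \eqref{V} shows that every best response equals $\one\{f_c\geq\theta\}$ almost everywhere, so the theorem accounts for all unconstrained equilibria up to null sets.
\end{remark}

\subsection{Group-Dependent Features and Biased Samples}

Zhu extends Theorem \ref{thm} to three variants of the model. In each, group $g$ has a feature space $X_g$ and its own densities $p_{g,q},p_{g,u}$. These determine its likelihood, its incentive $\Inc_g$, and the rational belief $f_{g,c}$, as before. The DM weights features by a density $\mu_{g,c}$, which is the true one unless stated otherwise. Equilibria are defined using these objects.

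In all three variants, the features can be recoded so that the argument above applies.

\begin{lemma}\label{recode}
Suppose there are maps $R_g:X_g\to X$ such that, at all quality profiles,
\begin{itemize}
\item[(i)] $R_g$ carries the density $p_{g,y}$ to $p_y$, for $y\in\{q,u\}$;
\item[(ii)] $f_{g,c}=f_c\circ R_g$, and $\mu_{g,c}$ has the same null sets as $p_{g,q}+p_{g,u}$;
\item[(iii)] the allowed pairs are the $(e\circ R_A,e\circ R_B)$ with $e$ a cutoff of $\alpha_Af_{c_A}+\alpha_Bf_{c_B}$.
\end{itemize}
Then, for any policy $e$ on $X$, the pair $(c,e\circ R_g)$ is an unconstrained equilibrium for group $g$ if and only if $(c,e)$ is one in the original model. The constrained equilibria are exactly the profiles $\{(c,e\circ R_A),(c,e\circ R_B)\}$ in which $(c,e)$ is such an equilibrium and $e$ is a likelihood cutoff.
\end{lemma}

The proof is in the appendix. Taking odds in (ii) shows that group $g$'s likelihood is $(p_q/p_u)\circ R_g$. So if $e$ is the likelihood cutoff at level $l$, then $e\circ R_g$ is group $g$'s own likelihood cutoff at level $l$. It remains to supply the maps.

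\subsubsection{Separable Features}

Features are pairs $(x_Q,x_G)$ with $x_Q\in X$. Their density is $p_y(x_Q)\,p_g(x_G\mid x_Q)$, where the second factor is a positive conditional density.\footnote{Zhu says that this density, and the sampling density $m_g$ below, have full support, and cancels them in Bayes' rule. Accordingly, I take them to be positive.} The intervention is common identity.

Take $R_g(x_Q,x_G):=x_Q$. Integrating out $x_G$ gives (i). The second factor cancels from Bayes' rule, which gives (ii) and hence (iii).

\subsubsection{Sample Bias}

Features and beliefs are those of the original model, but $\mu_{g,c}$ is proportional to $m_g\mu_c$ for a positive sampling density $m_g$. The intervention is common identity. Conditions (i)--(iii) hold with $R_A$ and $R_B$ the identity.

\subsubsection{Feature Bias}

Let $T=\nabla\varphi$ be a differentiable bijection of $X$, with $\varphi$ convex. Group $B$ has the original densities, and group $A$ has their images under $T$:
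\begin{equation}\label{jac}
p_{B,y}(x)=p_y(x)=p_{A,y}(T(x))\,|\det DT(x)|.
\end{equation}
The regulator does not know $T$. Zhu's \emph{optimal transport common identity} first forms the densities $\hat p_g:=\mu_gf_g/\int\mu_gf_g\,dx$. Among maps $t:X\to X$ carrying $\hat p_B$ to $\hat p_A$, it finds the minimizer $\hat T$ of $\int|x-t(x)|^2\,\hat p_B(x)\,dx$. It allows $(d_A,d_B)$ when $d_A\circ\hat T=d_B$ and this policy is a cutoff of $\alpha_Af_A\circ\hat T+\alpha_Bf_B$.

Rational beliefs satisfy $\mu_{g,c}f_{g,c}=H(c)p_{g,q}$, so $\hat p_g=p_{g,q}$. Zhu concludes that $\hat T=T$ from the theorem of \citet{brenier}. The hard part of that theorem is to produce a convex potential, and here the model supplies one. The appendix proves directly what is needed.

\begin{lemma}\label{ot}
Among maps $t:X\to X$ carrying $p_{B,q}$ to $p_{A,q}$, the map $T$ minimizes $\int|x-t(x)|^2\,p_{B,q}(x)\,dx$. It is the only minimizer, up to $p_{B,q}$-null sets.
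\end{lemma}

Like Zhu, I represent the minimizer by $T$ itself, its only continuous version. Take $R_A:=T^{-1}$ and $R_B$ the identity. Equation \eqref{jac} gives (i). The determinant is nonzero because $p_q+p_u>0$, so it cancels from Bayes' rule, which gives (ii). Finally, $\hat T=T$ gives (iii).

Lemma \ref{recode} now yields Theorems 3, 4, and 5 of \citet{zhu}.

\begin{theorem}[Zhu]
In each of the three variants, a profile is a constrained equilibrium if and only if both groups play unconstrained equilibria with the same quality profile and with likelihood cutoffs at the same level. These pairs of a quality profile and a level are those of the original model.
\end{theorem}

\section{Some Concluding Remarks}\label{remarks}

Bayes' rule enters the proof of Theorem \ref{thm} only in its last sentence, which translates the conclusion into Zhu's wording. The rest needs only that a common policy leads to a common feature density and a common belief.

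This can hold when comonotonicity fails. Let $N=2$ and $p_u\equiv1$, and suppose there are two ways to become qualified, the $i$th generating features with density $2x_i$. In both groups, the pair of costs has the same positive density on $\R^2$. If fractions $\pi_1$ and $\pi_2$ of a group take the two routes, the rational odds of being qualified are
\[
\frac{2(\pi_1x_1+\pi_2x_2)}{1-\pi_1-\pi_2}.
\]
Beliefs about a group with $\pi_1>\pi_2$ and a group with $\pi_1<\pi_2$ rank the features $(1,0)$ and $(0,1)$ in opposite orders. No fixed likelihood function is comonotonic with both. Yet a common policy still induces a common $(\pi_1,\pi_2)$. So the proof in Section \ref{main}, without its last sentence, shows that the constrained equilibria are exactly the shared unconstrained equilibria whose policy is a cutoff of the DM's belief.

Zhu's comonotonicity argument keeps its value wherever beliefs about the two groups differ, as in that paper's analysis of best-response dynamics, unequal costs, and label bias. I have not treated those results here.

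\section{Appendix}

\begin{proof}[Proof of Lemma \ref{recode}]
By (i), $\Inc_g(e\circ R_g)=\Inc(e)$. Let
\[
E:=\{e=1,\ f_c<\theta\}\cup\{e=0,\ f_c>\theta\}.
\]
By \eqref{V}, $e$ is an unconstrained best response to $c$ if and only if $E$ is null under $p_q+p_u$. By \eqref{V} and (ii), $e\circ R_g$ is one for group $g$ if and only if $R_g^{-1}(E)$ is null under $p_{g,q}+p_{g,u}$. These conditions agree by (i), which proves the first claim.

For the second claim, a constrained equilibrium has $d_g=e\circ R_g$ for a common $e$, by (iii). Hence $c_A=c_B=\Inc(e)=:c$, and $e$ is a cutoff of $f_c$, that is, a likelihood cutoff. The profiles listed in the lemma also have this form, so fix any profile of this form. Its policy pair is allowed. So is the pair obtained from $\one\{f_c\geq\theta\}$, which by (ii) maximizes the DM's utility from each group over all policies. Since $\lambda_A,\lambda_B>0$, the profile is a constrained equilibrium if and only if each $e\circ R_g$ is an unconstrained best response. Now apply the first claim.
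\end{proof}

\begin{proof}[Proof of Lemma \ref{ot}]
For $x,z\in X$, define the continuous functions
\[
\varphi^*(z):=\max_{w\in X}\,[w\cdot z-\varphi(w)],\qquad
\Delta(x,z):=\varphi(x)+\varphi^*(z)-x\cdot z\geq0.
\]
We have $\Delta(x,z)=0$ exactly when $x$ maximizes the concave function $w\mapsto w\cdot z-\varphi(w)$. For $x$ in the interior of $X$, and so for almost every $x$, this means $z=T(x)$. Now
\[
\tfrac12|x-z|^2=\Delta(x,z)+\left[\tfrac12|x|^2-\varphi(x)\right]+\left[\tfrac12|z|^2-\varphi^*(z)\right].
\]
Put $z=t(x)$ and integrate against $p_{B,q}$. The integrals of the two brackets do not depend on $t$, because $t(x)$ always has density $p_{A,q}$. The integral of $\Delta(x,t(x))$ is nonnegative, and it is zero exactly when $t=T$ outside a $p_{B,q}$-null set. Since $T$ carries $p_{B,q}$ to $p_{A,q}$, the lemma follows.
\end{proof}

\end{document}
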